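\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=16.5cm,totalheight=24.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{theoremi}{Theorem}
\newtheorem{corollaryi}[theoremi]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pihalf}{\frac{\pi}{2}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\CAT}{CAT}

\begin{document}

\title{Intersections of subbuildings and fixed point sets\\ in spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

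\begin{abstract}
We prove that an arbitrary intersection of subbuildings of a spherical building is
a subbuilding or has circumradius at most $\pihalf$. As a consequence, the same
alternative holds for the fixed point set of every group of isometries of every
spherical building. This answers a question of Kleiner and Leeb for all fixed point
sets, with no restriction on the type of the building, on the group, or on the
dimension of the set. It also follows that a subset which lies in no ball of radius
$\pihalf$ is contained in a smallest subbuilding. The proof does not distinguish
between the types of irreducible buildings of rank at least three.
\end{abstract}

\section{Introduction}

A closed convex subset of a round sphere is a subsphere, or else it lies in a
hemisphere centered at one of its points. Kleiner and Leeb
\cite[Question 1.5]{KL2} asked whether this persists in buildings.

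\begin{question}\label{q:main}
Suppose that a closed convex subset $C$ of a spherical building is not a
subbuilding. Must $C$ have circumradius at most $\pihalf$?
\end{question}

Whenever the answer is yes, the isometry group of $C$ fixes a point of $C$. The
question thus asks for more than Tits' Center Conjecture, which predicts only a
fixed point. Fixed points are known to exist for convex subcomplexes of thick
buildings, by arguments that treat each type separately \cite{MT,LR,RC1}, and for
convex subsets of dimension at most two \cite{BL}. Centers for the convex sets of
Geometric Invariant Theory are provided by the optimal cocharacters of Kempf and
Rousseau \cite{Ke,Ro}, see \cite{BMR}. That theory applies in particular to the
fixed point set of a subgroup of a reductive group over an algebraically closed
field \cite{BMRT}.

The work closest to ours is by Ramos-Cuevas \cite{RC2}. He obtains the radius bound
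for convex subcomplexes in type $A_n$ and for top-dimensional ones in type $D_n$.
He also obtains it for the fixed point set of a single isometry $g$ in two
situations: when $\Fix(g)$ is top-dimensional, and when $g$ preserves types and the
building has no factor of type $F_4$, $E_6$, $E_7$ or $E_8$. For groups he needs
the fixed point set to be top-dimensional and some element $g$ for which $\Fix(g)$
is not a subbuilding. As he points out, a lemma on which his argument in positive
codimension depends is false in type $F_4$.

We answer Question~\ref{q:main} for a class of convex sets whose definition
involves no isometries at all.

\begin{theoremi}\label{t:int}
Let $B$ be a spherical building and let $C$ be the intersection of an arbitrary
family of subbuildings of $B$. If $C$ is not a subbuilding, then it contains a point
which has distance at most $\pihalf$ from all points of $C$ and is fixed by all
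isometries of $C$.
\end{theoremi}

The building need not be thick or irreducible, and the subbuildings need not be
subcomplexes. This generality lets us apply the theorem to the graphs of isometries
inside the join $B\circ B$, and so settle the question for fixed point sets.

\begin{theoremi}\label{t:fix}
Let $B$ be a spherical building and let $H$ be any set of isometries of $B$, or
more generally of isometric embeddings $B\to B$. Then $\Fix(H)$ is a subbuilding or
has circumradius at most $\pihalf$.
\end{theoremi}

Since intersections of subbuildings can fail to be subbuildings, a subset does not
in general generate a subbuilding. Theorem~\ref{t:int} shows that this can go wrong
only inside a ball of radius $\pihalf$.

\begin{corollaryi}\label{c:hull}
Let $S$ be a subset of a spherical building $B$ which lies in no closed ball of
radius $\pihalf$. Then there is a smallest subbuilding containing $S$. Moreover,
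if a set $H$ of isometries fixes $S$ pointwise, then $\Fix(H)$ is a subbuilding.
\end{corollaryi}

All of this is deduced from the following statement about arbitrary convex subsets.

\begin{theoremi}\label{t:sphere}
Let $C$ be a nonempty convex subset of a spherical building $B$ with circumradius
greater than $\pihalf$. Then there is an isometrically embedded unit sphere
$s\subset B$ with $\dim s=\dim(s\cap C)=\dim C$ which is contained in every
subbuilding containing $C$.
\end{theoremi}

We do not settle Question~\ref{q:main} for arbitrary convex subsets, nor for
arbitrary convex subcomplexes. In particular, we do not recover the results of
\cite{RC2} on general subcomplexes in types $A_n$ and $D_n$.

Here is the idea of the proof. We pass to the Euclidean cone over $B$, in which any
two points can be added. A flat piece of the cone over $C$ around a point $x$
extends to a complete flat inside each of the given subbuildings. These flats differ
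by products of root elements. We say that $x$ has \emph{depth} at least $r$ if the
flats can be chosen so that only roots with $\alpha(x)\geq r$ are needed. The main
observation is that, for a point $y$ of the cone over $C$, all the flats can be bent
simultaneously so that they pass through $y$. Bending uses only convexity, so each
flat stays in its subbuilding. Its effect on the product of root elements is to
delete the factors that are negative on $y$. Hence $x+y$ is at least as deep as
$x$. If points of depth at least one come arbitrarily close to the origin, the flats
can be made to coincide. If they do not, the shortest such points show that the
circumradius is at most $\pihalf$.

Comparing a depth with the norm is the method of Kempf, Rousseau and Hesselink
\cite{Ke,Ro,He}. Weighting distances to walls by the lengths of the roots, and
controlling them by commutator relations, is taken from the weighted incenter of
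\cite[Theorem 5.1]{RC2}. What is new is the definition of depth through families of
flats, and the bending argument. They replace both the linear representations of
invariant theory and the computations in Coxeter complexes of \cite{RC2}.

\tableofcontents

\section{Preliminaries}

We treat spherical buildings as $\CAT(1)$ spaces, following
\cite[Section 3]{KL1}. For $\CAT(1)$ spaces see \cite{BH}, and for root groups see
\cite{AB}.

\subsection{Circumradius}

The circumradius of a nonempty metric space $C$ is
$\rad(C)=\inf_{p\in C}\sup_{q\in C}d(p,q)$. A point at which the infimum is
attained is a circumcenter.

\begin{proposition}[{\cite[Proposition 1.4]{BL}}]\label{p:BL}
A complete finite-dimensional $\CAT(1)$ space of circumradius at most $\pihalf$ has
a circumcenter which is fixed by all its isometries.
\end{proposition}

\subsection{Spherical buildings and their cones}

Let $B$ be a spherical building. A subset is \emph{convex} if it contains the
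segment between any two of its points at distance less than $\pi$. A
\emph{subbuilding} is a closed convex subset $B'$ in which any two points lie on an
isometrically embedded unit sphere of dimension $\dim B'$. The empty set counts as
a subbuilding. Every point of a subbuilding has an antipode in it. We use two
standard facts \cite[Sections 3.6 and 3.9]{KL1}.

\begin{itemize}
\item[(B1)] If $p,q\in B$ are antipodal, the union of the geodesics from $p$ to $q$
is a convex neighborhood of $p$ and of $q$. It is isometric to the spherical
suspension of the link $\Sigma_pB$.
\item[(B2)] Every isometrically embedded unit sphere in $B$ lies in an apartment.
\end{itemize}

Let $X$ be the Euclidean cone over $B$, a complete $\CAT(0)$ space with tip $0$. We
identify $B$ with its unit sphere, and we call the cones over apartments and over
closed faces again apartments and faces. Any two faces lie in a common apartment,
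which is a Euclidean vector space. For $x,y\in X$ and $t\geq0$, the expressions
$|x|$, $\langle x,y\rangle$, $tx$ and $x+y$ can be computed in any apartment
containing $x$ and $y$; the point $x+y$ is twice the midpoint of $x$ and $y$.
Addition is not associative in $X$. We call $x$ and $y$ \emph{opposite} if $x+y=0$.

A subset $C\subset B$ is convex if and only if its cone $K\subset X$ is closed under
addition. We then call $K$ a \emph{convex cone}. Its dimension $\dim K=\dim C+1$ is
the largest dimension of a convex set $K\cap\tau$, where $\tau$ is a face.

We always use the canonical thick structure \cite[Section 3.7]{KL1}. It gives a
decomposition
\[
X=X^0\times X^1\times\dots\times X^n ,
\]
where $X^0$ is Euclidean and each other factor is the cone over a thick irreducible
building. We write $x^j$ for the components of $x$. Sums are computed componentwise.
We call $X^j$ \emph{large} if $j\geq1$ and its rank is at least three, and
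\emph{small} otherwise.

\begin{lemma}\label{l:proj}
Let $K$ be the cone over a convex set $C$. Suppose that some $c\in X$ satisfies
$\langle c,y\rangle\geq0$ for all $y\in K$, with strict inequality for some $y$.
Then $\rad(C)\leq\pihalf$.
\end{lemma}

\begin{proof}
Let $c'$ be the point of the closure of $K$ nearest to $c$. For $y\in K$ and $t>0$
we have $d(c',ty)\leq d(c,ty)$. Squaring and letting $t\to\infty$ gives
$\langle c',y\rangle\geq\langle c,y\rangle$. So $c'\neq0$, and $c'/|c'|$ is a point
of the closure of $C$ within distance $\pihalf$ of all of $C$.
\end{proof}

\subsection{Flats}

A \emph{flat} is a linear isometric embedding $f$ of a Euclidean vector space $E$
into an apartment of $X$. Its components $f^j$ are linear maps into apartments of
the factors. For $\xi,\zeta\in E$ and $N\geq0$, linearity gives
\begin{equation}\label{e:flat}
f(\zeta)=f(\zeta+N\xi)+Nf(-\xi).
\end{equation}
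For large $N$, the vector $\zeta+N\xi$ is a positive multiple of a vector close to
$\xi$. So $f$ is determined by its values near $\xi$ together with the point
$f(-\xi)$, and the same holds for each component $f^j$. Moreover, a convex cone
which contains $f(-\xi)$ and the image of a neighborhood of $\xi$ contains $f(E)$.

\begin{lemma}\label{l:ext}
Let $f$ be a flat, let $\xi\neq0$, and let $y$ be opposite to $f(\xi)$. There is a
unique flat $g$ with $g=f$ near $\xi$ and $g(-\xi)=y$.
\end{lemma}

\begin{proof}
We may assume $|\xi|=1$. The directions of $f$ at $p=f(\xi)$ form a unit sphere in
$\Sigma_pB$. By (B1), the suspension of this sphere between $p$ and $y$ is a unit
sphere in $B$, and near $p$ it coincides with $f(E)\cap B$. By (B2) its cone is the
image of a flat $g$ as required. Uniqueness follows from \eqref{e:flat}.
\end{proof}

\subsection{Root groups}

The large factors are Moufang \cite{Ti1}, and their root groups satisfy the
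commutator relations of a possibly non-reduced root system. We use this in the form
of \cite[Theorem 2.19]{RC2}, which rests on \cite{Ti2}. For a root $2\alpha$ we take
for $U_{2\alpha}$ the pointwise stabilizer of the ball of radius $\pihalf$ around
the center of the half-apartment of $\alpha$; this is permitted by
\cite[Proposition 8.1]{RC2}.

Thus every apartment $A$ of $X$ carries a finite set $\Phi(A)$ of linear forms, the
roots of the large factors. Their norms are bounded independently of $A$. To each
$\alpha\in\Phi(A)$ belongs a group $U_\alpha$ of isometries of $X$, which acts on a
single large factor. These data are equivariant under the group generated by all
root groups, and they have the following properties.

\begin{itemize}
\item[(R1)] $U_\alpha$ fixes the half-apartment $\{z\in A:\alpha(z)\geq0\}$
pointwise.
\item[(R2)] Unless $\beta$ is a negative multiple of $\alpha$, the commutator
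$[U_\alpha,U_\beta]$ lies in the group generated by the $U_{a\alpha+b\beta}$ with
$a,b$ positive integers and $a\alpha+b\beta\in\Phi(A)$.
\item[(R3)] Let $x\in A$. The group $\langle U_\alpha:\alpha(x)\geq0\rangle$ is
transitive on the apartments through $x$ with given components in the small factors.
The group $\langle U_\alpha:\alpha(x)>0\rangle$ is transitive on the points opposite
to $x$ with given components in the small factors.
\end{itemize}

Property (R3) is the usual transitivity of a parabolic subgroup and of its unipotent
radical, applied in each large factor. If there is no large factor, all these groups
are trivial.

\subsection{A filtration of the unipotent radical}

For $x\in A$ and $r>0$ put
\[
U_{x,r}=\langle U_\alpha:\ \alpha\in\Phi(A),\ \alpha(x)\geq r\rangle .
\]

\begin{lemma}\label{l:indep}
The group $U_{x,r}$ does not depend on the apartment $A$ containing $x$. In every
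such apartment it fixes a neighborhood of $x$ pointwise.
\end{lemma}

\begin{proof}
If $\alpha(x)\geq r$ and $\beta(x)\geq0$, then $\beta$ is not a negative multiple of
$\alpha$, and $(a\alpha+b\beta)(x)\geq r$ for all $a,b\geq1$. By (R2), the group
$\langle U_\beta:\beta(x)\geq0\rangle$ therefore normalizes $U_{x,r}$. The first
claim now follows from (R3) and equivariance, since the small components of $A$ play
no role in the definition. The second claim follows from the first and (R1).
\end{proof}

\begin{lemma}\label{l:factor}
Let $x,y\in A$ and $r>0$. Then $U_{x,r}=U_r^+U_r^-$, where
\[
U_r^+=\langle U_\alpha:\alpha(x)\geq r,\ \alpha(y)\geq0\rangle,\qquad
U_r^-=\langle U_\alpha:\alpha(x)\geq r,\ \alpha(y)<0\rangle .
\]
\end{lemma}

\begin{proof}
It suffices to treat the finitely many positive values $r=\alpha(x)$, and we do so
by descending induction. Choose $r'\in(r,2r]$ such that no root takes a value in
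$(r,r')$ at $x$. The claim holds for $r'$, by induction or because $U_{x,r'}$ is
trivial. By (R2), $U_{x,r'}$ is normal in $U_{x,r}$ with abelian quotient. Hence
\[
U_{x,r}=U_r^+\,U_{x,r'}\,U_r^-=U_r^+\,U_{r'}^+U_{r'}^-\,U_r^-=U_r^+U_r^- .\qedhere
\]
\end{proof}

\section{Bending flats}

In this section and the next two, $C\subset B$ is a nonempty convex subset, $K$ is
its cone and $d=\dim K$. All flats are defined on $E=\R^d$.

Let $f$ be a flat and $\xi\in E\setminus\{0\}$. We call the pair $(f,\xi)$
\emph{regular} if $f$ maps a neighborhood of $\xi$ into $K\cap\tau$ for some face
$\tau$. Regular pairs exist by the definition of $d$. Note also that if a flat $f$
maps an open set $O$ into $K$, then $(f,\xi)$ is regular for a dense set of
$\xi\in O$, because $f(E)$ is covered by finitely many faces.

\begin{lemma}[Bending]\label{l:bend}
Let $(f,\xi)$ be regular, with face $\tau$, and let $y\in K\setminus\{0\}$. There
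are a vector $\eta\in E$ and a flat $g$ such that
\[
g(\eta)=y,\qquad g=f\ \text{ on } f^{-1}(\tau),\qquad g=f\ \text{ near }-\eta .
\]
The same $\eta$ can be used for all flats which agree with $f$ near $\xi$.
\end{lemma}

\begin{proof}
Choose an apartment $A$ containing $\tau$ and $y$. Let $h:E\to A$ be the linear map
which agrees with $f$ near $\xi$. Then $h=f$ on the convex cone $f^{-1}(\tau)$. The
convex set $K\cap A$ has dimension at most $d$ and contains an open subset of
$h(E)$, so it lies in $h(E)$. Define $\eta$ by $h(\eta)=y$. This uses only the
values of $f$ near $\xi$.

If $d=1$, then one of $\pm\eta$ is a positive multiple of $\xi$. We take $g=f$ if it
is $\eta$, and $g=h$ if it is $-\eta$.

Now let $d\geq2$, and let $\zeta$ be a unit vector in the interior of $f^{-1}(\tau)$
which is not a multiple of $\eta$. Consider the half great circle in $E$ from
$\eta/|\eta|$ through $\zeta$ to $-\eta/|\eta|$. Map it to $B$, using $h$ up to
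$\zeta$ and $f$ from $\zeta$ on. Since $h=f$ near $\zeta$, we obtain a local geodesic
of length $\pi$. In a $\CAT(1)$ space this is a geodesic; call it $c_\zeta$. In
particular, $y$ is opposite to $f(-\eta)$.

By Lemma~\ref{l:ext} there is a unique flat $g$ with $g=f$ near $-\eta$ and
$g(\eta)=y$. It maps the half circle to a geodesic which has the same endpoints as
$c_\zeta$ and shares a final segment with it. Geodesics of length less than $\pi$
are determined by their endpoints, so the two geodesics coincide. Thus
$g(\zeta)=f(\zeta)$. By homogeneity and continuity, $g=f$ on $f^{-1}(\tau)$.
\end{proof}

We say that $g$ is obtained by \emph{bending $f$ through $y$}. By \eqref{e:flat}, for
each $\zeta\in E$ and all large $N$,
\begin{equation}\label{e:bend}
g(\zeta)=f(\zeta-N\eta)+Ny .
\end{equation}
So a convex cone containing $f(E)$ and $y$ also contains $g(E)$. As a first use of
bending we reprove a well-known criterion.

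\begin{lemma}\label{l:sub}
If $C$ is closed and $K$ contains the image of a flat $f:E\to X$, then $C$ is a
subbuilding.
\end{lemma}

\begin{proof}
Let $y,y'\in C$. Bending $f$ through $y$ gives a flat $g$ in $K$ with $g(\eta)=y$.
The closed cones $g^{-1}(\tau)$ with nonempty interior cover $E$. Choose one that
contains $\eta$, and a vector $\xi\neq0$ in its interior. Then $(g,\xi)$ is regular
with face $\tau$. Bending $g$ through $y'$ gives a flat in $K$ which contains $y'$
and still maps $\eta$ to $y$.
\end{proof}

\section{Factors of small rank}

Factors of rank two need not have root groups. We deal with the small factors by a
direct argument instead.

\begin{lemma}\label{l:small}
Suppose that $\rad(C)>\pihalf$. Let $X^j$, $j\geq1$, be a small factor and let
$x\in K$ with $x^j\neq0$. Then there is $y\in K$ such that $y^j$ is opposite to
$x^j$.
\end{lemma}

\begin{proof}
The projection of $K$ to $X^j$ is the cone over a convex subset $T$ of a building
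$B^j$ of dimension at most one. Suppose that $p=x^j/|x^j|$ has no antipode in $T$.
We claim that $T$ lies in the closed ball of radius $\pihalf$ around a point $c$ of
its closure.

If $\dim B^j=0$, then $T=\{p\}$. If $\dim B^j=1$, then $T$ contracts to $p$ along
geodesics, so it is a subtree of the graph $B^j$. Suppose that $T$ contains an arc of
length greater than $\pi$. Let $a$ be its initial point, $b$ its point at arc length
$\pi$, and $b'$ a point slightly beyond $b$. Then $a$ and $b$ are antipodal, and
(B1) gives $d(a,b')<\pi$. The segment from $a$ to $b'$ is a second arc in $T$ with
these endpoints, which is impossible in a tree. So the tree $T$ has diameter at most
$\pi$, and we can take its center for $c$.

Regard $c$ as a point of $X$. Then $\langle c,y\rangle=\langle c,y^j\rangle\geq0$ for
all $y\in K$. The inequality is strict for some $y$, since $c$ lies in the closure of
$T$. Lemma~\ref{l:proj} now contradicts $\rad(C)>\pihalf$.
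\end{proof}

From now on, $(K_i)_{i\in I}$ denotes the family of the cones over all subbuildings
containing $C$. It is nonempty, since it includes $X$.

\begin{proposition}\label{p:start}
Suppose that $\rad(C)>\pihalf$, and let $(f,\xi)$ be regular. Then there are flats
$f_i$, $i\in I$, with $f_i(E)\subset K_i$ and $f_i=f$ near $\xi$, whose components
in the small factors do not depend on $i$.
\end{proposition}

\begin{proof}
Put $x=f(\xi)$. Choose a point of $K_i$ opposite to $x$, and let $f_i$ be the flat
which agrees with $f$ near $\xi$ and maps $-\xi$ to this point. By \eqref{e:flat} we
have $f_i(E)\subset K_i$, and the component $f_i^j$ is independent of $i$ as soon as
$f_i^j(-\xi)$ is. This is automatic if $j=0$ or $x^j=0$.

Let $X^j$ be one of the remaining small factors, and choose $y$ as in
Lemma~\ref{l:small}. Replace each $f_i$ by the flat obtained by bending it through
$y$, using the same $\eta$ for all $i$. The new flats still lie in the $K_i$ and
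agree with $f$ near $\xi$. They satisfy $f_i^j(\xi+\eta)=x^j+y^j=0$, and therefore
$f_i^j(-\xi)=f_i^j(\eta)=y^j$. So their $j$-th components coincide. By
\eqref{e:bend}, components which coincided before bending still coincide afterwards.
We can therefore treat the small factors one after another.
\end{proof}

\section{Depth}

\begin{definition}\label{d:depth}
Let $r>0$. A point $x\in K$ has \emph{depth at least $r$} if there are a flat $f$, a
vector $\xi\in E$ and elements $u_i\in U_{x,r}$, $i\in I$, such that
\begin{itemize}
\item[(i)] $f(\xi)=x$, and $f$ maps a neighborhood of $\xi$ into $K$;
\item[(ii)] $u_if(E)\subset K_i$ for all $i\in I$.
\end{itemize}
We call $(f,\xi)$ a \emph{witness}.
\end{definition}

If $x$ has depth at least $r$, then $tx$ has depth at least $tr$ for all $t>0$.

\begin{lemma}\label{l:exist}
If $\rad(C)>\pihalf$, then some point of $K$ has depth at least $1$.
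\end{lemma}

\begin{proof}
Take $\xi$ and flats $f_i$ as in Proposition~\ref{p:start}, and put $x=f_i(\xi)$. Fix
one of these flats and call it $f$. The points $f_i(-\xi)$ are opposite to $x$ and
have the same components in the small factors. Let $r>0$ be smaller than all positive
values of roots at $x$. By (R3) there are $u_i\in U_{x,r}$ with
$u_if(-\xi)=f_i(-\xi)$. By Lemma~\ref{l:indep}, the flats $u_if$ and $f_i$ also agree
near $\xi$. So they are equal, by \eqref{e:flat}. Hence $x$ has depth at least $r$,
and we rescale.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{p:mono}
Suppose that $x$ has depth at least $r$, with a regular witness $(f,\xi)$. Then
$x+y$ has depth at least $r$ for every $y\in K$.
\end{proposition}

\begin{proof}
We may assume $y\neq0$. Let $u_i\in U_{x,r}$ be as in Definition~\ref{d:depth}. Bend
$f$ through $y$, obtaining $g$ and $\eta$ as in Lemma~\ref{l:bend}, and choose an
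apartment $A$ containing $g(E)$. It contains $x=g(\xi)$ and $y=g(\eta)$. By
Lemma~\ref{l:indep} we may compute $U_{x,r}$ in $A$. By Lemma~\ref{l:factor} we can
then write
\[
u_i=a_ib_i,\qquad a_i\in U_r^+,\quad b_i\in U_r^- .
\]
We show that $(g,\xi+\eta)$ and the elements $a_i$ satisfy Definition~\ref{d:depth}
for the point $x+y$.

The roots generating $U_r^+$ satisfy $\alpha(x+y)\geq r$, so $a_i\in U_{x+y,r}$. For
$\xi'$ near $\xi$ we have $g(\xi'+\eta)=f(\xi')+y\in K$. This gives (i).

The roots generating $U_r^-$ are positive at $g(-\eta)$. By (R1), $b_i$ fixes a
neighborhood of this point in $A$. Since $f=g$ near $-\eta$, it follows that
\[
u_if=a_ib_ig=a_ig\quad\text{near }-\eta .
\]
The roots generating $U_r^+$ are nonnegative at $y$. By (R1) again,
$a_ig(\eta)=a_iy=y$. Now apply \eqref{e:flat} to the flat $a_ig$. For each
$\zeta\in E$ and large $N$ it gives
\[
a_ig(\zeta)=u_if(\zeta-N\eta)+Ny .
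\]
Both summands lie in the convex cone $K_i$. Hence $a_ig(E)\subset K_i$, which is
(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sphere}]
Let $Q\subset K$ be the set of points of depth at least $1$. It is nonempty by
Lemma~\ref{l:exist}. Put $m=\inf_{x\in Q}|x|$. We claim that $m=0$.

Suppose that $m>0$, and let $\varepsilon>0$. Choose $x_0\in Q$ with
$|x_0|<m+\varepsilon$, and a witness $(f,\xi_0)$. Given $r<1$, every $\xi$ close
enough to $\xi_0$ satisfies $U_{x_0,1}\subset U_{f(\xi),r}$, as one sees in an
apartment containing $f(E)$. So $(f,\xi)$ is a witness for depth at least $r$, and it
is regular for a dense set of such $\xi$. Taking $r$ close to $1$ and rescaling, we
find a point $x\in Q$ with $|x|<m+\varepsilon$ which has a regular witness. By
Proposition~\ref{p:mono},
\[
|x+y|\geq m\quad\text{for all }y\in K .
\]
Let $p\in C$ have distance $\theta>\pihalf$ from $x/|x|$. For $y=-|x|\cos\theta\cdot p$
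we have $|x+y|=|x|\sin\theta$. Hence $\sin\theta\geq m/(m+\varepsilon)$. This shows
\[
\rad(C)\leq\pi-\arcsin\frac{m}{m+\varepsilon}.
\]
Letting $\varepsilon\to0$ gives $\rad(C)\leq\pihalf$, contrary to our hypothesis.

Thus $m=0$. Since the roots have bounded norm, there is $x\in Q$ at which all roots
are smaller than $1$. Then $U_{x,1}$ is trivial. For a witness $(f,\xi)$, condition
(ii) says that $f(E)\subset K_i$ for all $i$. By (i), $f(E)\cap K$ has dimension $d$.
The sphere $s=f(E)\cap B$ has the required properties.
\end{proof}

\section{Intersections and fixed point sets}

\begin{proof}[Proof of Theorem~\ref{t:int}]
The set $C$ is closed and convex, and we may assume that it is nonempty. Suppose that
$\rad(C)>\pihalf$. The sphere given by Theorem~\ref{t:sphere} lies in every member of
the family, and therefore in $C$. It has the same dimension as $C$, so $C$ is a
subbuilding by Lemma~\ref{l:sub}. Consequently, if $C$ is not a subbuilding, then
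$\rad(C)\leq\pihalf$, and Proposition~\ref{p:BL} provides the required point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fix}]
We may assume that $H$ contains the identity. Each $h\in H$ extends to an isometric
embedding of the cone $X$ into itself. The product $X\times X$ is the cone over the
spherical building $B\circ B$, and
\[
x\longmapsto\tfrac1{\sqrt2}\,(x,hx)
\]
restricts to an isometric embedding $B\to B\circ B$. Its image $B_h$ is closed and
convex, and it is a subbuilding because it is isometric to $B$. The intersection
$\bigcap_{h\in H}B_h$ is the image of $\Fix(H)$ under the diagonal embedding, so it
is isometric to $\Fix(H)$. For a closed convex set, being a subbuilding and having
circumradius at most $\pihalf$ are both intrinsic properties. The claim therefore
follows from Theorem~\ref{t:int}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:hull}]
Neither the intersection of all subbuildings containing $S$ nor $\Fix(H)$ lies in a
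closed ball of radius $\pihalf$, since both contain $S$. The first set is then a
subbuilding by Theorem~\ref{t:int}. The second is one by Theorem~\ref{t:fix} and
Proposition~\ref{p:BL}.
\end{proof}

\section{Special cases and applications}

\subsection{Complete reducibility}

Following Serre \cite{Se}, call a group $H$ of isometries of $B$ \emph{completely
reducible} if $\Fix(H)$ is a subbuilding. For type-preserving actions on thick
buildings, the next statement is a known consequence of the Center Conjecture. We
obtain it for all isometric actions.

\begin{corollary}
A normal subgroup $N$ of a completely reducible group $H$ of isometries of a
spherical building is completely reducible.
\end{corollary}

\begin{proof}
Suppose not. By Theorem~\ref{t:fix} and Proposition~\ref{p:BL}, the group $H$ fixes
a point $c\in\Fix(N)$ which is within distance $\pihalf$ of all of $\Fix(N)$. But $c$
has an antipode in the subbuilding $\Fix(H)\subset\Fix(N)$, a contradiction.
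\end{proof}

\subsection{Examples}

\begin{example}
Let $Y$ be a Euclidean building or a symmetric space of noncompact type, and let $H$
be any group of isometries of $Y$. By Theorem~\ref{t:fix}, the fixed point set of $H$
in the Tits boundary of $Y$ is a subbuilding or has circumradius at most $\pihalf$.
For a single isometry of a symmetric space this is classical, and follows from the
convexity of the displacement function. The introduction of \cite{RC2} explains why
that argument is not available for Euclidean buildings.
\end{example}

\begin{example}
Let $G$ be a semisimple group over an arbitrary field $k$, with spherical building
$B(G,k)$. Theorem~\ref{t:fix} applies to every group of automorphisms of $B(G,k)$.
The group may involve field automorphisms and diagram automorphisms, and in the
latter case its fixed point set need not be a subcomplex. The theorem also applies to
isometric self-embeddings that are not surjective, such as those induced by
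Frobenius endomorphisms over imperfect fields.
\end{example}

\begin{example}
Let $G$ be split over $k$, let $k'/k$ be any field extension, and let $g\in G(k')$.
Then $B(G,k)$ and $gB(G,k)$ are subbuildings of $B(G,k')$. Their intersection
consists of the parabolic subgroups $P$ for which both $P$ and $g^{-1}Pg$ are defined
over $k$. By Theorem~\ref{t:int}, it is a subbuilding or has circumradius at most
$\pihalf$. No Galois group is involved, and the extension may be purely inseparable.
\end{example}

\end{document}
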